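\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbf R}\def\E{\mathbf E}\def\Pr{\mathbf P}
\def\cA{\mathcal A}\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cV{\mathcal V}
\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\eps{\epsilon}\def\d{\partial}\def\grad{\nabla}
\def\la{\langle}\def\ra{\rangle}\def\indc{\mathbf 1}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\par\nobreak}

\title{The Diffusion Approximation for the Linear Boltzmann Equation\\
without Semi-Detailed Balance:\\ Rough Kernels, Interfaces and Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
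\maketitle

\begin{abstract}
We determine the diffusion limit of the linear Boltzmann equation in a composite medium when the scattering kernel obeys no balance condition, so that the local equilibrium depends on position. The kernel may jump across smooth interfaces and vanish in cavities. If it is H\"older continuous of exponent $\alpha>1/2$ in each material, the limit is a diffusion equation with a distributional drift. In general the density jumps at the interfaces, which carry a surface current, and its profile on the wall of a cavity is fixed by an albedo problem. The convergence is strong outside the cavities. The exponent is optimal: we construct a $C^{1/2}$ kernel for which there is no diffusion limit.
\end{abstract}

\section{Introduction}

Neutrons in a reactor, and other particles scattered by a fixed background, are described by a linear Boltzmann equation
\begin{equation}\label{LB0}
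(\d_t+v\cdot\grad_x)f(v)=\int k(x,v,w)f(w)\,d\mu(w)-f(v)\int k(x,w,v)\,d\mu(w).
\end{equation}
Here $k(x,v,w)$ is the rate of transitions from $w$ to $v$ at the point $x$. When the mean free path is small, $f$ is close to $\rho(t,x)F(x,v)$, where $F(x,\cdot)$ is the equilibrium of the right hand side, and $\rho$ is expected to solve a diffusion equation. For smooth kernels this is classical, by Hilbert's expansion \cite{LK,BSS} or by probabilistic methods \cite{Pap,BLP}.

Real media are composite, and their kernels are not smooth. Bardos, Bernard, Golse and Sentis \cite{BBGS} proved the diffusion approximation for kernels that are merely measurable in $x$ and may vanish in inclusions; see also \cite{Bal}. Their energy method rests on the semi-detailed balance condition, which says that $F\equiv1$. This excludes any medium whose equilibrium spectrum changes from place to place, such as a fuel element in a moderator, or a moderator at nonuniform temperature. In their conclusion they single out the removal of this condition as important for neutron transport. Without it, the limit was obtained by Degond, Goudon and Poupaud \cite{DGP}, and in periodic media in \cite{GM,BBP}. These works differentiate the equilibrium, or the solution of a cell problem, with respect to the macroscopic position. We know of no result for kernels that are only H\"older continuous, let alone piecewise H\"older continuous with cavities.

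\smallskip
\noindent{\sc Problem:} in the absence of semi-detailed balance, to decide whether the diffusion approximation holds for kernels that are rough, discontinuous, or zero in part of the domain, and to identify the limit.
\smallskip

The answer has two sides. The theory for measurable kernels does not extend: the approximation can fail for a kernel of class $C^{1/2}$ (Theorem \ref{T-Ctr}). It does hold for every kernel which is piecewise $C^\alpha$ with $\alpha>1/2$, even in the presence of cavities (Theorem \ref{T-Main}). The limit is not the one found in \cite{BBGS}. It has a distributional drift inside each material, and different conditions on the interfaces and on the walls of the cavities.

We work with the adjoint equation and the maximum principle, using perturbed test functions \cite{Pap,Evans}. The usual second corrector does not exist at this regularity. We replace it by a sum over all dyadic scales, each term solving a kinetic equation whose kernel is frozen at its own scale. At interfaces and cavities we build no boundary layer. We use instead the ergodicity of the Markov chain formed by the successive crossings.

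Several ideas come from elsewhere. The half-space operators go back to \cite{BLP}. Oblique boundary effects in limits of transport processes were found by Costantini \cite{Cos}, and interfaces with Fresnel conditions were studied by Bal and Ryzhik \cite{BR}. Hairer and Manson \cite{HM} obtained a drift along a flat interface when homogenizing a diffusion process. In reactor physics, jumps of the density are modelled by discontinuity factors \cite{Smith}. Drifts of regularity above $-1/2$ are those treated in \cite{FIR}. We use the commutator estimate of Constantin, E and Titi \cite{CET} and Stone's decomposition \cite{Stone}. The counterexample exploits the area term familiar from rough paths \cite{Lyons}.

\section{Presentation of the problem and main results}

\subsection{The scaled equation and the assumptions}

Let $N\ge2$, and let $\mu$ be a rotation invariant probability measure on $\cV=\{v\in\R^N:v_*\le|v|\le1\}$, where $v_*>0$. This covers both multigroup and continuous energy models. We write $\la\phi\ra=\int\phi\,d\mu$. Bounded functions are Borel and everywhere defined, and $\|\cdot\|$ is the supremum norm.

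Fix $0<k_0\le k_1$. For a kernel $\kappa$ on $\cV\times\cV$ with $k_0\le\kappa\le k_1$, set
\begin{align*}
L_\kappa f(v)&=\int\big(\kappa(w,v)f(v)-\kappa(v,w)f(w)\big)d\mu(w),\\
Q_\kappa\phi(v)&=-L_\kappa^*\phi(v)=\int\kappa(w,v)\big(\phi(w)-\phi(v)\big)d\mu(w).
\end{align*}
There is a unique $F_\kappa$ with $L_\kappa F_\kappa=0$ and $\la F_\kappa\ra=1$. Let $\cK$ be the set of such kernels with zero flux,
\begin{equation}\label{NoFlux}
\la vF_\kappa\ra=0,
\end{equation}
equipped with the supremum distance. Condition \eqref{NoFlux} is needed for the diffusive time scale to be the relevant one. It holds whenever $\kappa(-v,-w)=\kappa(v,w)$. For $\kappa\in\cK$, let $b_\kappa$ be the solution of
$$
Q_\kappa b_\kappa=-v,\qquad\la b_\kappa\ra=0 .
$$
The medium satisfies the following assumptions.

\smallskip\noindent
(H1) $\Omega\subset\R^N$ is a smooth bounded domain. The \emph{cavities} $B_1,\dots,B_m\subset\Omega$ are disjoint, and each is the closure of a smooth domain with connected boundary. The \emph{interface} $\Sigma$ is a smooth compact hypersurface without boundary in $A=\Omega\setminus\bigcup_lB_l$. It may be disconnected or empty. The components of $A\setminus\Sigma$ are the \emph{materials}.

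\smallskip\noindent
(H2) $k(x,\cdot,\cdot)=0$ for $x$ in a cavity.

\smallskip\noindent
(H3) On each material $O$, the map $x\mapsto k(x,\cdot,\cdot)$ extends to a $C^\alpha$ map from $\overline O$ to $\cK$.

\smallskip
The unit normal $n$ points into $A$ on $\d B_l$, and towards the side labelled $+$ on $\Sigma$. Subscripts $\pm$ denote one-sided traces on $\Sigma$, where $k$ is set equal to $k_+$. We write $L_x,Q_x,F(x,v),b(x,v)$ for the objects attached to $k(x,\cdot,\cdot)$, and $D_{ij}=\la Fv_ib_j\ra$. The scaled problem is
\begin{equation}\label{LB}
\left\{\begin{aligned}
&(\eps\d_t+v\cdot\grad_x)f_\eps+\tfrac1\eps L_xf_\eps=0&&\text{in }\Omega\times\cV,\\
&f_\eps=0\ \text{ for incoming velocities}&&\text{on }\d\Omega,\\
&f_\eps|_{t=0}=f^{in}.
\end{aligned}\right.
\end{equation}
Its solution is $f_\eps(t)=S_\eps(t)f^{in}$, where $S_\eps$ is a semigroup of positive contractions on $L^1(\Omega\times\cV;dxd\mu)$. It gives the law of the process $(X_t,V_t)$ with generator
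$$
A_\eps=\tfrac1\eps v\cdot\grad_x+\tfrac1{\eps^2}Q_x,
$$
killed on leaving $\Omega$ \cite{Pap,BLP}. All functions are set to $0$ after killing. The adjoint resolvent is
$$
R^\eps_\lambda g(x,v)=\E_{x,v}\int_0^\infty e^{-\lambda t}g(X_t,V_t)\,dt .
$$

\subsection{Statement of the diffusion approximation}

Assume $\alpha>1/2$, and fix $\beta$ with $1/2<\beta<\min(\alpha,1)$. Let $\cX$ be the space of continuous functions $u$ on $\overline\Omega$ which vanish on $\d\Omega$, equal a constant $u_l$ on each $B_l$, and are of class $C^{1,\beta}$ on the closure of each material. In each material set
\begin{equation}\label{DefA}
\cA u=\big\la F\,v\cdot\grad_x(b\cdot\grad u)\big\ra .
\end{equation}
This is a well defined distribution because $\alpha+\beta>1$; see \eqref{Young} below.

In Section \ref{S-Half} we construct, from half-space problems, two vector fields $\nu_\pm$ on $\Sigma$ with $\nu_\pm\cdot n>0$, and a positive finite measure $\omega_l$ on each $\d B_l$. Put $\Lambda u=\nu_+\cdot\grad u_+-\nu_-\cdot\grad u_-$.

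The macroscopic state is a density on $A$ together with the mass contained in each cavity. It belongs to $\cM=L^1(A)\times\R^m$. For $\bar g=(\bar g_A,\bar g_1,\dots,\bar g_m)\in\cM^*=L^\infty(A)\times\R^m$, the adjoint diffusion problem is to find $u\in\cX$ such that
\begin{equation}\label{Lim}
\left\{\begin{aligned}
&\lambda u-\cA u=\bar g_A&&\text{in }A\setminus\Sigma,\\
&\Lambda u=0&&\text{on }\Sigma,\\
&\lambda u_l-\int_{\d B_l}\d_nu\,d\omega_l=\bar g_l,&&l=1,\dots,m .
\end{aligned}\right.
\end{equation}
We regard $\cX$ as a subspace of $\cM^*$. A bounded function $g$ on $\Omega\times\cV$ is \emph{admissible} if it equals a constant $g_l$ on each $B_l\times\cV$. We then write $\bar g=(\la Fg\ra,g_1,\dots,g_m)$.

\begin{thm}\label{T-Main}
Assume (H1)--(H3) with $\alpha>1/2$.

\noindent(a) For $\lambda>0$ and $\bar g\in\cM^*$, problem \eqref{Lim} has a unique solution $R_\lambda\bar g\in\cX$. There is a unique strongly continuous semigroup $S(t)$ of positive contractions on $\cM$ whose resolvent has adjoint $R_\lambda$.

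\noindent(b) For each $\lambda>0$,
$$
\sup\big\{\|R^\eps_\lambda g-R_\lambda\bar g\|:\ g\text{ admissible},\ \|g\|\le1\big\}\to0\quad\text{as }\eps\to0 .
$$

\noindent(c) Let $f^{in}\in L^1(\Omega\times\cV)$, let $M_l^\eps(t)=\int_{B_l}\la f_\eps(t)\ra dx$, and let $(\rho,M_1,\dots,M_m)(t)$ be the image under $S(t)$ of $(\la f^{in}\ra|_A,M_1^\eps(0),\dots,M_m^\eps(0))$. For each $\zeta\in L^1(\R_+)$,
$$
\int_0^\infty\zeta\,(f_\eps-\rho F)\,dt\to0\ \text{ in }L^1(A\times\cV),\qquad\int_0^\infty\zeta\,(M_l^\eps-M_l)\,dt\to0 .
$$

\noindent(d) If $f^{in}$ vanishes in the cavities, then for every $t>0$
$$
f_\eps(t)\to\rho(t)F\ \text{ strongly in }L^1(A\times\cV),\qquad M^\eps_l(t)\to M_l(t).
$$
\end{thm}

The condition on $\alpha$ cannot be weakened, even if there are no interfaces, no cavities, and detailed balance holds at each point with respect to the local equilibrium.

\begin{thm}\label{T-Ctr}
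Let $A=\Omega$ and $\Sigma=\varnothing$. For suitable $k_0,k_1$ there is a kernel $k\in C^{1/2}(\overline\Omega;\cK)$ satisfying $k(x,v,w)F(x,w)=k(x,w,v)F(x,v)$, and there are sequences $\eps_j\to0$ and $\eps_j'\to0$, such that

\noindent(a) $\|f_{\eps_j}(t)\|_{L^1}\to0$ for every $f^{in}\in L^1$ and every $t>0$;

\noindent(b) $\liminf_j\int_0^\infty e^{-t}\|f_{\eps'_j}(t)\|_{L^1}dt>0$ for some smooth $f^{in}\ge0$.

\noindent If $\mu$ is not carried by a single sphere, $k$ can be chosen to depend only on $x_1$, $|v|$ and $|w|$.
\end{thm}

Thus $f_\eps$ has no limit, and along $\eps_j$ all particles are expelled from $\Omega$ instantly.

\subsection{Remarks on the theorems}

Define scalars $\gamma_\pm>0$ and a tangent field $\mathbf t$ on $\Sigma$ by
$$
\gamma_\pm=\frac{\nu_\pm\cdot n}{n\cdot D_\pm n},\qquad\mathbf t=(\nu_+-\gamma_+D_+^Tn)-(\nu_--\gamma_-D_-^Tn).
$$
A formal integration by parts shows that $S(t)$ is the solution operator of
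\begin{equation}\label{Fwd}
\left\{\begin{aligned}
&\d_t\rho+\Div j=0,\quad j=-\la b\,v\cdot\grad_x(\rho F)\ra&&\text{in }A\setminus\Sigma,\\
&\frac{\rho_+}{\gamma_+}=\frac{\rho_-}{\gamma_-}=:r,\quad(j_+-j_-)\cdot n+\Div_\Sigma(r\mathbf t)=0&&\text{on }\Sigma,\\
&(n\cdot Dn)\,\rho\,dS=M_l\,d\omega_l,\quad\dot M_l=-\int_{\d B_l}j\cdot n\,dS&&\text{on }\d B_l,
\end{aligned}\right.
\end{equation}
with $\rho=0$ on $\d\Omega$. The rigorous meaning of \eqref{Fwd} is Theorem \ref{T-Main} (a). The $\gamma_\pm$ are discontinuity factors, and $r\mathbf t$ is a current flowing inside the interface.

Under semi-detailed balance, $\gamma_+=\gamma_-$, $\mathbf t=0$ and $d\omega_l=(n\cdot Dn)\,dS/|B_l|$; see Section \ref{SS-Coef}. The density is then continuous, and equal to $M_l/|B_l|$ on $\d B_l$, as in \cite{BBGS}.

The new effects occur in the simplest examples. Take $L_\pm f=f-F_\pm\la f\ra$ with $F_\pm$ even. Then $b_\pm=v$, so that $\nu_+=\nu_-$ by \eqref{Defnu} below. Hence
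$$
\rho_+\,n\cdot D_+n=\rho_-\,n\cdot D_-n,\qquad\mathbf t=\gamma_-D_-n-\gamma_+D_+n,\qquad D_\pm=\la F_\pm\,v\otimes v\ra .
$$
In particular $\mathbf t\ne0$ unless $D_+n$ and $D_-n$ are parallel.

The two theorems have a common heuristic explanation. Variations of $F$ and $b$ at scale $\delta$ produce a drift of size $\delta^{-1}$ times the product of their increments. This is $\delta^{2\alpha-1}$ for a $C^\alpha$ kernel, which is summable over dyadic scales exactly when $\alpha>1/2$. A jump is critical for this count: it produces a drift of size $\eps^{-1}$ in a layer of width $\eps$, and so leaves a finite effect in the limit.

\section{The collision integral and the correctors}\label{S-Corr}

Constants $c,C>0$ are uniform over $\cK$ and independent of $\eps$. We use Dynkin's formula for bounded functions that are Lipschitz along the lines $t\mapsto(x+tv,v)$, with $v\cdot\grad_x$ understood along these lines \cite{Davis}.

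\subsection{Properties of the operator $Q_\kappa$}

\begin{lem}\label{L-Q}
Let $\kappa\in\cK$.

\noindent(a) One has $k_0/k_1\le F\le k_1/k_0$ and $\|e^{tQ}\phi-\la F\phi\ra\|\le2e^{-k_0t}\|\phi\|$. If $\la Fs\ra=0$, the equation $Q\psi=-s$ has a unique bounded solution with $\la\psi\ra=0$, and $\|\psi\|\le C\|s\|$.

\noindent(b) In the supremum norm, $F$ and $b$ are Lipschitz functions of $\kappa$, and $\psi$ is a locally Lipschitz function of $(\kappa,s)$.

\noindent(c) For $|\xi|=1$, the function $\Gamma_\xi(v)=\int\kappa(w,v)(\xi\cdot b(w)-\xi\cdot b(v))^2d\mu(w)$ satisfies $c\le\Gamma_\xi\le C$, and $\xi\cdot D\xi=\frac12\la F\Gamma_\xi\ra\ge c$.
\end{lem}

\begin{proof}
Since $\kappa\ge k_0$, the velocity is resampled from $\mu$ at rate at least $k_0$. This gives a unique invariant law, exponential convergence to it, and the bound on $\psi$. The bounds on $F$ follow from
\begin{equation}\label{EqF}
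F(v)\int\kappa(w,v)\,d\mu(w)=\int\kappa(v,w)F(w)\,d\mu(w).
\end{equation}
If $Q\psi=\la F\phi\ra-\phi$, then $\la(F'-F)\phi\ra=\la F'(Q'-Q)\psi\ra$ for any other kernel $\kappa'$. So $F$ is Lipschitz in $L^1(\mu)$, and then in the supremum norm by \eqref{EqF}. The rest of (b) follows by subtracting the two equations.

For (c), $\Gamma_\xi\ge k_0\la(\xi\cdot b)^2\ra$ and $\la(\xi\cdot v)^2\ra=\la(Q\,\xi\cdot b)^2\ra\le C\la(\xi\cdot b)^2\ra$. Finally $Q(\xi\cdot b)^2=-2(\xi\cdot b)(\xi\cdot v)+\Gamma_\xi$ has zero mean against $F$.
\end{proof}

\subsection{The equation with a frozen kernel}

For $\delta>\eps$, let $\cS_\delta$ be the space of bounded functions on $\R^N\times\cV$, continuous in $x$, whose Fourier transform in $x$ is supported in $\{\frac1{2\delta}\le|\xi|\le\frac2\delta\}$ for each $v$. For $\delta=\eps$, let $\cS_\eps$ consist of all bounded functions with Fourier support in $\{|\xi|\ge\frac1{2\eps}\}$ for each $v$. On $\cS_\delta$ set
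$$
|s|_\kappa=\|s\|+\frac\delta\eps\,\|\la F_\kappa s\ra\| .
$$

\begin{lem}\label{L-Frozen}
Let $\kappa\in\cK$, $\delta\ge\eps$ and $s\in\cS_\delta$. The equation $(\frac1\eps v\cdot\grad_x+\frac1{\eps^2}Q_\kappa)\chi=-s$ has a unique solution $\chi\in\cS_\delta$, and
\begin{equation}\label{Fr1}
\|\chi\|\le C\eps\delta|s|_\kappa,\qquad\|\chi-\la\chi\ra\|\le C\eps^2|s|_\kappa .
\end{equation}
If $\chi'$ corresponds to $(\kappa',s')$, then
\begin{equation}\label{Fr2}
\|\chi-\chi'\|\le C\eps\delta\Big(\|s-s'\|+\frac\delta\eps\|\la Fs\ra-\la F's'\ra\|+\|\kappa-\kappa'\|\,|s'|_{\kappa'}\Big).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{Fr1}, rescale so that $\eps=1$, and put $\eta=1/\delta\le1$. Write $Q\phi=Q_0\phi+k_0(\la\phi\ra-\phi)$, where $Q_0$ has the nonnegative kernel $\kappa-k_0$. Let $(Y_t,V_t)$ have generator $v\cdot\grad+Q_0$ and start from $(0,v)$. Then
$$
Gs(x,v)=\E\int_0^\infty e^{-k_0t}s(x+Y_t,V_t)\,dt
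$$
inverts $k_0-v\cdot\grad_x-Q_0$ and preserves $\cS_\delta$. With $r=\la\chi\ra$, the equation becomes
\begin{equation}\label{Renew}
\chi=G(s+k_0r),\qquad r(x)-\int r(x+y)\,d\varpi(y)=\la Gs\ra(x).
\end{equation}
Here $\varpi$ is the law of $Y$ at an independent exponential time of rate $k_0$, when $V_0$ has law $\mu$.

If $\phi$ depends only on $v$, then $QG\phi=k_0\la G\phi\ra-\phi$, whence
\begin{equation}\label{GF}
k_0\la G\phi\ra=\la F\phi\ra .
\end{equation}
The mean of $\varpi$ is $\la Gv\ra$, which vanishes by \eqref{NoFlux}. All moments of $\varpi$ are bounded, because $|Y_t|\le t$. The paths without jumps show that $\varpi\ge c_0\theta_0$ for a fixed smooth, compactly supported probability density $\theta_0$ and some $c_0\in(0,1)$. Hence the characteristic function $\hat\varpi$ has bounded derivatives of all orders, and
$$
|1-\hat\varpi(\xi)|\ge c\min(1,|\xi|^2),\qquad|\grad\hat\varpi(\xi)|\le C|\xi| .
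$$

If $\eta<1$, it follows that $(1-\hat\varpi)^{-1}$, smoothly cut off to $|\xi|\sim\eta$, is the Fourier transform of a function of $L^1$ norm at most $C\eta^{-2}$. If $\eta=1$, write $\varpi=c_0\theta_0+(1-c_0)\varpi'$ with $\varpi'$ a probability measure. Then
$$
\frac1{1-\hat\varpi}=\frac1{1-(1-c_0)\hat\varpi'}\Big(1+\frac{c_0\hat\theta_0}{1-\hat\varpi}\Big).
$$
The first factor is the transform of a measure of mass $1/c_0$. Multiply the second by a smooth function which vanishes near $0$ and equals $1$ for $|\xi|\ge1/4$. The product is $1$ plus a Schwartz function with uniform bounds. So $(1-\hat\varpi)^{-1}$ agrees on $\{|\xi|\ge1/4\}$ with the transform of a measure of mass at most $C$.

In both cases \eqref{Renew} has a unique solution $r\in\cS_\delta$, with $\|r\|\le C\eta^{-2}\|\la Gs\ra\|$. The equation holds at every point, since convolution with a Schwartz function of disjoint spectrum annihilates $\cS_\delta$ identically. By \eqref{GF}, $|Y_t|\le t$ and Bernstein's inequality,
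$$
\|k_0\la Gs\ra-\la Fs\ra\|\le C\eta\|s\|,\qquad\|k_0Gr-r\|\le C\eta\|r\| .
$$
For $\eta=1$ these bounds are trivial. Thus $\|r\|\le C\eta^{-1}|s|_\kappa$ and $\|\chi-r\|\le C|s|_\kappa$, which is \eqref{Fr1}.

Return to general $\eps$. The difference $\chi-\chi'$ solves the $\kappa$-equation with source $\tilde s=s-s'+\eps^{-2}(Q-Q')\chi'$. Since $Q-Q'$ annihilates functions independent of $v$,
$$
\|\tilde s\|\le\|s-s'\|+C\|\kappa-\kappa'\|\,|s'|_{\kappa'} .
$$
This proves \eqref{Fr2} if $\delta=\eps$. If $\delta>\eps$, the equation for $\chi'$ and \eqref{NoFlux} for both kernels give
$$
\la F\tilde s\ra=\la Fs\ra-\la F's'\ra+\frac1\eps\big\la(F-F')\,v\cdot\grad_x(\chi'-\la\chi'\ra)\big\ra .
$$
By Bernstein's inequality and \eqref{Fr1}, the last term is at most $C(\eps/\delta)\|\kappa-\kappa'\|\,|s'|_{\kappa'}$. Applying \eqref{Fr1} to $\tilde s$ gives \eqref{Fr2}.
\end{proof}

\subsection{Perturbed test functions}

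We may assume $1/2<\beta<\alpha<1$. For $t<0$, $C^t$ denotes the Besov space $B^t_{\infty,\infty}$. Multiplication is continuous from $C^s\times C^t$ to $C^t$ when $-s<t<0$ \cite[Section 2.8]{BCD}. By scaling, if $\zeta\in C^\alpha$ is supported in a ball of radius $r$ and $h\in C^\beta$, then
\begin{equation}\label{Young}
\Big|\int\zeta\,\grad h\Big|\le C[\zeta]_\alpha[h]_\beta\,r^{N+\alpha+\beta-1},
\end{equation}
where $[\,\cdot\,]$ denotes H\"older seminorms. Let $\theta_r$ be a standard mollifier supported in the ball of radius $r$.

\begin{prop}\label{P-Bulk}
Let $O$ be a material and $K,\lambda>0$. Suppose that $\|u\|_{C^{1,\beta}(\overline O)}+\|g\|\le K$ and $\lambda u-\cA u=\la Fg\ra$ in $O$. Then there is a function $\phi$ on $O\times\cV$, Lipschitz along lines, such that $\|\phi-u\|\le C\eps$ and
$$
|A_\eps\phi+g-\lambda\phi|\le o(1)\qquad\text{wherever }\operatorname{dist}(x,\d O)>\eps .
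$$
Here $C$ and the quantity $o(1)$, which tends to $0$ with $\eps$, depend on $(u,g)$ only through $K$.
\end{prop}

\begin{proof}
Extend $h=b\cdot\grad u$ to $\R^N$, with $C^\beta$ norm bounded uniformly in $v$. Extend $g$ by $0$, and put $\Psi=v\cdot\grad_xh+g$. Thus $\la F\Psi\ra=\lambda u$ in $O$.

Choose $J$ with $2^{-J}\le\eps<2^{1-J}$, and an integer $1\le j_0<J$. Use the Littlewood--Paley decomposition
$$
h=h_\flat+\sum_{j_0\le j<J}h_j+h_\sharp,
$$
where $h_\flat$ and $h_\sharp$ collect the blocks with $j<j_0$ and $j\ge J$. Decompose $g$ and $\Psi$ likewise. Put $\delta_j=2^{-j}$ for $j<J$, and $\delta_J=\eps$. Then
$$
\|\Psi_j\|\le C\delta_j^{\beta-1},\qquad\|h_\sharp\|\le C\eps^\beta,\qquad\|g_\sharp\|\le C,\qquad\|\theta_\eps*\Psi_\sharp\|\le C\eps^{\beta-1}.
$$
Since $Q_xh=-v\cdot\grad u$ in $O$, the function $\phi_0=u+\eps(h-h_\sharp)$ satisfies
\begin{equation}\label{phi0}
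A_\eps\phi_0+g=\Psi_\flat+\sum_{j_0\le j<J}\Psi_j+\big(g_\sharp-\tfrac1\eps Q_xh_\sharp\big).
\end{equation}

\emph{Small scales.} For $y\in\overline O$ define
\begin{align*}
s_j^y&=\Psi_j-\la F(y)\,\theta_\eps*\Psi_j\ra\qquad(j_0\le j<J),\\
s_J^y&=g_\sharp-\tfrac1\eps Q_yh_\sharp-\la F(y)\,\theta_\eps*\Psi_\sharp\ra .
\end{align*}
These belong to $\cS_{\delta_j}$. For $j<J$ one has $\la F(y)s^y_j\ra=\la F(y)(\Psi_j-\theta_\eps*\Psi_j)\ra$, and $\|\Psi_j-\theta_\eps*\Psi_j\|\le C(\eps/\delta_j)\delta_j^{\beta-1}$. Hence $|s^y_j|_{k(y)}\le C\delta_j^{\beta-1}$ for all $j\le J$. For two points $y,y'$, the parenthesis in \eqref{Fr2} is at most $C\delta_j^{\beta-1}|y-y'|^\alpha$.

Let $\chi_j^y$ be given by Lemma \ref{L-Frozen} with kernel $k(y)$ and source $s_j^y$. Then
$$
\|\chi^y_j\|\le C\eps\delta_j^\beta,\quad\|\chi_j^y-\la\chi_j^y\ra\|\le C\eps^2\delta_j^{\beta-1},\quad\|\chi_j^y-\chi_j^{y'}\|\le C\eps\delta_j^\beta|y-y'|^\alpha .
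$$
Take a smooth partition of unity $(\vartheta_i)$ on $\overline O$ with bounded overlap, such that $|\grad\vartheta_i|\le C/\delta_j$ and $\vartheta_i$ is supported within $C\delta_j$ of a point $y_i\in\overline O$. Set $\chi_j=\sum_i\vartheta_i\chi_j^{y_i}$. Since $\sum_i\grad\vartheta_i=0$, at a point $(x,v)\in O\times\cV$ we have
$$
A_\eps\chi_j+s_j^x=\sum_i\Big(\vartheta_i(s_j^x-s_j^{y_i})+\frac{\vartheta_i}{\eps^2}(Q_x-Q_{y_i})\chi_j^{y_i}+\frac{v\cdot\grad\vartheta_i}\eps(\chi_j^{y_i}-\chi_j^x)\Big).
$$
Each of the three terms is $O(\delta_j^{\alpha+\beta-1})$.

\emph{Large scales.} Solve $Q_x\psi=\la F\Psi_\flat\ra-\Psi_\flat$ by Lemma \ref{L-Q}. Then $\psi$ is $C^\alpha$ in $x$, with norm at most some $C_{j_0}$. Extend it to $\R^N$ and put $\chi_\flat=\eps^2\theta_\eps*\psi$. Then
$$
A_\eps\chi_\flat=\la F\,\theta_\eps*\Psi_\flat\ra-\Psi_\flat+O(C_{j_0}\eps^\alpha).
$$

\emph{Conclusion.} Let $\phi=\phi_0+\chi_\flat+\sum_{j_0\le j\le J}\chi_j$. Then $\|\phi-u\|\le C\eps+C_{j_0}\eps^2$. Adding the last two displayed identities to \eqref{phi0}, and using $\alpha+\beta>1$ to sum over $j$, we get
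$$
A_\eps\phi+g=\la F\,\theta_\eps*\Psi\ra+O\big(2^{-j_0(\alpha+\beta-1)}+C_{j_0}\eps^\alpha\big).
$$
If $\operatorname{dist}(x,\d O)>\eps$, apply \eqref{Young} to $\zeta(y)=\theta_\eps(x-y)(F(x,v)-F(y,v))$, for which $[\zeta]_\alpha\le C\eps^{-N}$. The part of $\Psi$ coming from $g$ is estimated directly. This gives
$$
\la F\,\theta_\eps*\Psi\ra=\theta_\eps*\la F\Psi\ra+O(\eps^{\alpha+\beta-1})=\lambda u+O(\eps^{\alpha+\beta-1}).
$$
Finally let $j_0\to\infty$ so slowly that $C_{j_0}\eps^\alpha\to0$.
\end{proof}

\section{Half-space problems and the boundary coefficients}\label{S-Half}

\subsection{The albedo operator}

Fix $\kappa\in\cK$ and a unit vector $n$. Let $(Z_t,V_t)$ have generator $(v\cdot n)\d_z+Q$ and start at $z\ge0$. Put $\sigma=\inf\{t>0:Z_t<0\}$. The \emph{albedo} $\cP(v,\cdot)$ is the law of $V_\sigma$ for the process started at $(0,v)$. In particular $\cP(v,\cdot)=\delta_v$ if $v\cdot n<0$.

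\begin{lem}\label{L-Half}
(a) $\Pr(\sigma>t)\le C(1+z)t^{-1/3}$, and $\E\int_0^\sigma e^{-sZ_t}dt\le C_s$ for each $s>0$.

\noindent(b) If $v\cdot n\ge0$ and $s>0$, then $c_s\indc_{w\cdot n\le-s}\,\mu(dw)\le\cP(v,dw)\le C\mu(dw)$ with $c_s>0$.

\noindent(c) If $v\cdot n>0$, then $e(v):=b(v)\cdot n-\cP(b\cdot n)(v)\ge c$.

\noindent(d) Let $\cP'$ correspond to $(\kappa',n')$, with $\delta=\|\kappa-\kappa'\|+|n-n'|\le1/2$. Then
$$
\la|\cP\psi-\cP'\psi|\ra\le C\delta\log(1/\delta)\,\|\psi\| .
$$
\end{lem}

\begin{proof}
(a) The process $m_t=Z_t+b(V_t)\cdot n$ is a martingale with bounded jumps. Its predictable quadratic variation has density $\Gamma_n\in[c,C]$. By optional stopping, $Z$ leaves $[0,R]$ in mean time at most $C(1+R)^2$, and does so through $R$ with probability at most $(z+C)/R$. Take $R=t^{1/3}$ to get the first bound. By convexity, the generator applied to $e^{-sm}$ is at least $c_se^{-sm}$. Since $e^{-sm}$ is bounded for $z\ge0$, Dynkin's formula gives the second bound.

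(b) For the lower bound, let the first jump occur before time $1$ and lead to $w$, with no further jump before $\sigma$. For the upper bound, consider the last jump before $\sigma$. After a jump at depth $Z_t$, the particle exits without jumping again with probability at most $e^{-k_0Z_t}$. So $\cP(v,dw)\le k_1\mu(dw)\,\E\int_0^\sigma e^{-k_0Z_t}dt$.

(c) Put $e(z,v)=z+b(v)\cdot n-\E_{z,v}[b(V_\sigma)\cdot n]$. Optional stopping gives $e(z,v)=\lim_{t\to\infty}\E[Z_t;\sigma>t]\ge0$. Moreover $e(Z_t,V_t)$, stopped at $\sigma$, is a martingale, and $e\ge1$ at the depth $R=1+2\|b\|$. From $(0,v)$ with $v\cdot n>0$, this depth is reached before $\sigma$ with probability at least $c$, by paths with one jump. Hence $e(0,v)\ge c$.

(d) Let $\|\psi\|\le1$ and $H(z,v)=\E_{z,v}\psi(V_\sigma)$. Start at any depth at least $z+1$. As in (b), the law of the velocity at the first passage below $z$ dominates $c\indc_{w\cdot n\le-v_*/2}\,\mu$. So the oscillation of $H$ over $[z+1,\infty)\times\cV$ is at most $1-c$ times its oscillation over $[z,\infty)\times\cV$. After subtracting a constant from $\psi$, we therefore have $|H|\le Ce^{-cz}$, where we may take $c<k_0$. The equation $(v\cdot n)\d_zH+QH=0$ then gives $|\d_zH|\le Ce^{-cz}/|v\cdot n|$.

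Write $Q'=\mathsf K'-a'(v)$, where $\mathsf K'$ is the integral part. Let $\tilde H$ be the bounded solution of the ordinary differential equation
$$
(v\cdot n')\d_z\tilde H-a'\tilde H=-\mathsf K'H,\qquad\tilde H(0,v)=\psi(v)\ \text{ if }v\cdot n'<0 .
$$
Integration along characteristics gives $|\tilde H|\le Ce^{-cz}$. If $|v\cdot n|>\delta$, then $v\cdot n$ and $v\cdot n'$ have the same sign. In that case $\tilde H-H$ solves the same ordinary differential equation, with zero boundary data and right hand side $v\cdot(n-n')\d_zH+(Q-Q')H$. Hence, for all $v$,
$$
|\tilde H-H|\le Ce^{-cz}\min\big(1,\delta/|v\cdot n|\big).
$$
Since $\mu\{|v\cdot n|\le s\}\le Cs$, we get $\la|\tilde H-H|\ra\le C\delta\log(1/\delta)e^{-cz}$. Finally
$$
\big((v\cdot n')\d_z+Q'\big)\tilde H=\mathsf K'(\tilde H-H).
$$
By Dynkin's formula and (a), $\|\tilde H(0,\cdot)-\cP'\psi\|\le C\delta\log(1/\delta)$. As $H(0,\cdot)=\cP\psi$, this proves (d).
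\end{proof}

\subsection{The fields $\nu_\pm$ and the measures $\omega_l$}\label{SS-Coef}

For $x\in\Sigma$, let $\cP_\pm$ be the albedo for $(k_\pm(x),\pm n(x))$. By Lemma \ref{L-Half} (b), the kernel $\cP_+\cP_-$ lies between $c\indc_{w\cdot n\ge v_*/2}\,\mu$ and $C\mu$. By Doeblin's theorem it has a unique invariant probability $\pi_+$. Put $\pi_-=\pi_+\cP_+$. Thus $\pi_\pm$ is the stationary law of the velocity of a particle entering the side $\pm$. We define
\begin{equation}\label{Defnu}
\nu_\pm(x)=\int b_\pm(x,v)\,(\pi_+-\pi_-)(dv).
\end{equation}

\begin{lem}\label{L-nu}
One has $\nu_\pm\cdot n\ge c$, and $\nu_\pm\in C^{\alpha'}(\Sigma)$ for each $\alpha'<\alpha$.
\end{lem}

\begin{proof}
Since $\pi_\mp=\pi_\pm\cP_\pm$, we have $\nu_\pm\cdot n=\int e_\pm\,d\pi_\pm$, where $e_\pm$ is the function in Lemma \ref{L-Half} (c) for $\cP_\pm$. Let primes refer to another point of $\Sigma$. Doeblin's bound gives, in total variation,
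\begin{align*}
|\pi_+-\pi_+'|&\le C|\pi'_+(\cP_+\cP_--\cP_+'\cP_-')|\\
&\le C|\pi_+'(\cP_+-\cP_+')|+C|\pi_-'(\cP_--\cP_-')| .
\end{align*}
As $\pi'_\pm\le C\mu$, Lemma \ref{L-Half} (d) bounds this by $C\delta\log(1/\delta)$, with $\delta=C|x-x'|^\alpha$. The same holds for $\pi_-$, and Lemma \ref{L-Q} (b) concludes.
\end{proof}

Now let $x\in\d B_l$, and let $\cP_x$ and $e(x,\cdot)$ correspond to $(k(x),n(x))$, where $k(x)$ is the trace from $A$. If $w\cdot n(x)<0$, let $\ell(x,w)$ be the first time $\ell>0$ at which $x+\ell w\in\d B_l$, and let $x^*$ be that point. Call $(x,w)$ \emph{regular} if $w\cdot n(x^*)>0$. Regular pairs form an open set, on which $\ell$ is continuous. By Sard's theorem, for each $x$ almost every $w$ with $w\cdot n(x)<0$ is regular.

Consider the Markov chain on regular pairs
$$
(x,w)\mapsto(x^*,w'),\qquad w'\text{ having law }\cP_{x^*}(w,\cdot).
$$
Some power of its kernel satisfies Doeblin's condition. The argument is the one used for stochastic billiards \cite{CPSV}. Say that $x$ \emph{sees} $x^*$ when $(x,w)$ is regular. This relation is open and symmetric, and every point sees some point. The classes of points joined by an even number of such steps are therefore open. There is only one class, because $\d B_l$ is connected. By compactness, a fixed even number of steps joins any two points. By Lemma \ref{L-Half} (b) and the rotation invariance of $\mu$, each step has a density with respect to $dS$ which is locally bounded below, whatever the incoming velocity. Using compactness again, a power of the kernel dominates $c\,dS(y)\indc_{w\cdot n(y)\le-v_*/2}\,d\mu(w)$.

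Let $\pi_l$ be the invariant probability, and $\bar\ell=\int\ell\,d\pi_l$. Define $\omega_l$ by
\begin{equation}\label{Defom}
\begin{aligned}
\bar\ell\int q\,d\omega_l&=\int\big(q\,b\cdot n\,(x^*,w)-q\,b\cdot n\,(x,w)\big)\,d\pi_l\\
&=\int q(x^*)\,e(x^*,w)\,d\pi_l,\qquad q\in C(\d B_l).
\end{aligned}
\end{equation}
The second equality uses the invariance of $\pi_l$. It shows that $\omega_l$ is positive.

Suppose for a moment that $F\equiv1$. Then $\la(v\cdot n)H\ra$ is independent of $z$ and tends to $0$, where $H$ is as in the proof of Lemma \ref{L-Half} (d). So $\cP$ maps $(v\cdot n)_+\mu$ to $(v\cdot n)_-\mu$. Hence $\pi_\pm$ is proportional to $(v\cdot n)_\pm\mu$, and $\pi_l$ is proportional to $(w\cdot n)_-dS\,d\mu$. This gives $\nu_\pm=\gamma D_\pm^Tn$ with a common factor $\gamma$, and $d\omega_l=(n\cdot Dn)\,dS/|B_l|$, as announced.

\subsection{The frozen layers}

The \emph{frozen layer at $x\in\Sigma$} is the process $(Y_t,V_t)$ in $\R^N\times\cV$, with $\eps=1$ and kernel $k_\pm(x)$ in the half-space $\pm y\cdot n(x)>0$. Its depth is $Z_t=Y_t\cdot n(x)$. A \emph{crossing} is a change of sign of $Z_t$.

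The \emph{frozen layer at $\d B_l$} is a process $(x_t,Z_t,V_t)$. Between crossings $x_t\in\d B_l$ is constant, and $(Z_t,V_t)$ is the half-space process for $(k(x_t),n(x_t))$. A \emph{crossing} occurs when this process exits, with velocity $w$ say. Then $x_t$ is instantly replaced by $x_t^*$, and $(Z_t,V_t)$ restarts from $(0,w)$. Let $\ell_i$ be the value of $\ell$ at the $i$-th crossing.

In both cases the initial base point and velocity are taken in the open set $\cO$ of pairs $(x,v)$ such that $v\cdot n(x)\ne0$, and such that $(x,v)$ is regular if $x\in\d B_l$ and $v\cdot n(x)<0$. Let $\cN_T$ be the number of crossings up to time $T$.

\begin{lem}\label{L-Layer}
As $T\to\infty$, $\E\cN_T\to\infty$ uniformly over initial states with $|Z_0|$ bounded. If $U$ is continuous and $U(y)=p_\pm\cdot y$ for $\pm y\cdot n>0$, then at $\Sigma$
\begin{equation}\label{Lay1}
\E\big[U(Y_T)-U(Y_0)\big]=\tfrac12(\nu_+\cdot p_+-\nu_-\cdot p_-)\,\E\cN_T+O(|p_+|+|p_-|).
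\end{equation}
If $q\in C(\d B_l)$ and $r\in\R$, then at $\d B_l$
\begin{equation}\label{Lay2}
\E\Big[q(x_T)Z_T-q(x_0)Z_0+r\sum_{i\le\cN_T}\ell_i\Big]=\bar\ell\Big(\int q\,d\omega_l+r\Big)\E\cN_T+O(\|q\|+|r|).
\end{equation}
The remainders are uniform in $T$ and in the initial state.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{L-Half} (a). Also $\E\cN_T\le1+k_1T$, since two crossings are separated by a jump.

Between crossings, $U(Y_t)+b_\pm(V_t)\cdot p_\pm$ and $q(x_t)(Z_t+b(x_t,V_t)\cdot n(x_t))$ are martingales. So, up to the stated remainder, each left hand side equals $\E\sum_{i\le\cN_T}\mathsf r(\zeta_i)$, where $\zeta_i$ is the state at the $i$-th crossing and $\mathsf r$ is bounded. At $\Sigma$,
$$
\mathsf r=\pm(b_+\cdot p_+-b_-\cdot p_-),
$$
the sign being that of the side entered. At $\d B_l$, $\mathsf r$ is $r\ell$ plus the first integrand in \eqref{Defom}. By \eqref{Defnu} and \eqref{Defom}, the stationary mean $\bar{\mathsf r}$ is the coefficient of $\E\cN_T$ in \eqref{Lay1} and \eqref{Lay2}.

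Let $P$ be the kernel of the chain $(\zeta_i)$. By the Doeblin bounds, there is $\psi$ with $\psi-P\psi=\mathsf r-\bar{\mathsf r}$ and $\|\psi\|\le C\|\mathsf r\|$. At $\Sigma$, where the chain has period two, take $\psi=\sum_{i\ge0}P^{2i}(I+P)(\mathsf r-\bar{\mathsf r})$. Then
$$
\sum_{i\le\cN_T}(\mathsf r(\zeta_i)-\bar{\mathsf r})=\psi(\zeta_1)-\psi(\zeta_{\cN_T+1})+\sum_{i\le\cN_T}\big(\psi(\zeta_{i+1})-P\psi(\zeta_i)\big).
$$
The event $\{i\le\cN_T\}$ is decided at the $i$-th crossing, so the last sum has mean zero.
\end{proof}

\section{Existence theory for the diffusion problem}\label{S-Exist}

By Lemma \ref{L-nu} we may decrease $\alpha$, keeping $\alpha>\beta$, so that $\nu_\pm\in C^\alpha(\Sigma)$. Let $C^{\beta-1}(O)$ be the space of restrictions to $O$ of elements of $C^{\beta-1}(\R^N)$. Each element has the form $g+\Div H$ with $g,H\in C^\beta(\overline O)$. Set
$$
\cY=\prod_OC^{\beta-1}(O)\times C^\beta(\Sigma)\times\R^m .
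$$

We use the Schauder theorem for transmission problems \cite[Theorem 1.2]{Dong}. Let $\mathsf a$ be uniformly elliptic, not necessarily symmetric. Let $\mathsf a$ and $H$ be piecewise $C^\beta$, and let $g$ be bounded. Consider the equation $-\Div(\mathsf a\grad u)=g+\Div H$ on each side of the interface, with $u$ continuous, a prescribed $C^\beta$ jump of $n\cdot\mathsf a\grad u$, and zero Dirichlet data. Then there is a unique weak solution, and it is piecewise $C^{1,\beta}$ up to the boundary, with the corresponding estimate. The regularity statement is local, so it applies to finitely many disjoint interfaces.

\begin{prop}\label{P-Fred}
(a) The operator
$$
T_\lambda u=\Big(\lambda u-\cA u,\ \Lambda u,\ \big(\lambda u_l-\textstyle\int\d_nu\,d\omega_l\big)_l\Big)
$$
is Fredholm of index zero from $\cX$ to $\cY$.

\noindent(b) There is $u_*\in\cX$ such that $\cA u_*$ is bounded in each material and $\Lambda u_*=-1$.
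\end{prop}

\begin{proof}
The fields $t_\pm=\nu_\pm-\gamma_\pm D_\pm^Tn$ are tangent to $\Sigma$. Choose a function $\gamma\ge c$ and a skew-symmetric matrix $\mathsf s$, both $C^\alpha$ on the closure of each material, with traces $\gamma_\pm$ and $n\otimes t_\pm-t_\pm\otimes n$ on $\Sigma$. Then $\mathsf a=\gamma D+\mathsf s$ is uniformly elliptic, and $\Lambda u$ is the jump of $n\cdot\mathsf a\grad u$. In each material,
$$
\gamma\cA u=\Div(\mathsf a\grad u)-\mathsf c\cdot\grad u,\qquad\mathsf c_j=\la b_j\,v\cdot\grad_x(\gamma F)\ra+\sum_i\d_i\mathsf s_{ij}\in C^{\alpha-1}.
$$
This is Leibniz's rule for smooth functions, and it extends by approximation since $\alpha+\beta>1$.

By the Schauder theorem, $u\mapsto(-\Div(\mathsf a\grad u),\Lambda u,(u_l)_l)$ is an isomorphism from $\cX$ onto $\cY$. In each material, let $\mathsf c_r$ be the mollification at scale $r$ of an extension of $\mathsf c$. Since $2\beta>1$,
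$$
\|(\mathsf c-\mathsf c_r)\cdot\grad u\|_{C^{\beta-1}}\le Cr^{\alpha-\beta}\|u\|_{\cX}.
$$
So, for $r$ small,
$$
T'u=\big(-\Div(\mathsf a\grad u)+(\mathsf c-\mathsf c_r)\cdot\grad u,\ \Lambda u,\ (u_l)_l\big)
$$
is still an isomorphism. Multiply the first component of $T_\lambda$ by $\gamma$, which is an automorphism of $C^{\beta-1}(O)$. The resulting operator differs from $T'$ by the compact map $u\mapsto\lambda\gamma u+\mathsf c_r\cdot\grad u$ and by a map of finite rank. This proves (a).

For (b), solve $T'u_*=(0,-1,0)$. Then $\gamma\cA u_*=-\mathsf c_r\cdot\grad u_*$ is bounded.
\end{proof}

The injectivity of $T_\lambda$ will be inherited from the kinetic equation.

\section{Diffusion approximation: proof of Theorem \ref{T-Main}}

Steps 1 to 4 prove the following statement.

\begin{prop}\label{P-Comp}
Fix $\lambda,K>0$. Then $\|R_\lambda^\eps g-u\|\to0$ as $\eps\to0$, uniformly over all admissible $g$ and all solutions $u\in\cX$ of \eqref{Lim} with data $\bar g$ such that $\|u\|_\cX+\|g\|\le K$.
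\end{prop}

\step{Step 1: a strict supersolution.}

On $B_l$, write $\cA u_*$ for the constant $\int\d_nu_*\,d\omega_l$. Choose $C_0\ge0$ such that $g_*=\lambda(u_*+C_0)-\cA u_*\ge1$. Fix $\eta\in(0,1)$ and set
$$
\tilde u=u+\eta(u_*+C_0),\qquad\tilde g=g+\eta g_* .
$$
Then $\tilde u=\eta C_0$ on $\d\Omega$, and
\begin{equation}\label{Strict}
\Lambda\tilde u=-\eta,\qquad\int\d_n\tilde u\,d\omega_l+g_l-\lambda\tilde u_l\le-\eta .
\end{equation}
In each material, let $\phi$ be given by Proposition \ref{P-Bulk} for $(\tilde u,\tilde g)$. On $\Sigma$ and in the cavities put $\phi=\tilde u$. Thus $\|\phi-\tilde u\|\le C\eps$.

For a stopping time $\tau$, define the defect of a function $\psi$ by
$$
\mathfrak d_\tau\psi(x,v)=\E_{x,v}\Big[e^{-\lambda\tau}\psi(X_\tau,V_\tau)+\int_0^\tau e^{-\lambda t}g(X_t,V_t)\,dt\Big]-\psi(x,v).
$$
By the strong Markov property, $\mathcal E=R_\lambda^\eps g-\phi$ satisfies
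\begin{equation}\label{Markov}
\mathcal E(x,v)=\E_{x,v}\big[e^{-\lambda\tau}\mathcal E(X_\tau,V_\tau)\big]+\mathfrak d_\tau\phi(x,v).
\end{equation}
We shall choose $\tau$ according to the position of $x$.

If $x$ lies in a material $O$ and $\operatorname{dist}(x,\d O)>2\eps$, take $\tau=\eps^2$. The particle travels at most $\eps$ during this time. Along its path $A_\eps\phi+g-\lambda\phi\le-\eta+o(1)$. By Dynkin's formula, for $\eps$ small,
\begin{equation}\label{DefBulk}
\mathfrak d_\tau\phi\le-\eta\eps^2/4 .
\end{equation}

\step{Step 2: interfaces and cavities.}

Let $x$ lie within $2\eps$ of $\Sigma$ or of a cavity, the interior of the cavity included. We show that, for any $K'$, there is $\tau$ such that $\mathfrak d_\tau\tilde u\le-K'\eps$ for $\eps$ small. Taking $K'$ large will give
\begin{equation}\label{DefLayer}
\mathfrak d_\tau\phi\le-\eps .
\end{equation}

Call \emph{medium time} the time spent outside the cavities, divided by $\eps^2$. Let $T\ge1$, and let $T'$ be an independent random variable, uniform in $[T,T+1]$. We run the process in two stages. The first ends at the first jump $\tau_1$. The second lasts for a medium time $T'$, and ends at $\tau$. The particle stays within $\sqrt\eps$ of the same interface or cavity, except on an event of probability $O(e^{-c/\sqrt\eps})$, which we ignore.

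Let $\eps\Delta(x,v)$ be the defect of $\tilde u$ over the second stage alone, started from $(x,v)$. The function $\tilde u$ is Lipschitz and constant in each cavity, and a straight flight spends a time at most $C\eps$ in cavities. Hence $|\Delta|\le C_T$, and
\begin{equation}\label{TwoStage}
\eps^{-1}\mathfrak d_\tau\tilde u\le C+\E\,\Delta(X_{\tau_1},V_{\tau_1})+o(1),
\end{equation}
with $C$ independent of $T$.

Write $X_{\tau_1}=x'+\eps z\,n(x')$, with $x'$ on $\Sigma$ or on $\d B_l$. The variable $z$ has uniformly exponential tails. Given $X_{\tau_1}$, the law of $V_{\tau_1}$ is at most $C\mu$. The set $\cO$ is open and all its fibres have full $\mu$-measure. So, by Dini's theorem, for each $\vartheta>0$ there is a compact set $\mathcal C$ of triples $(x',z,v)$ with $(x',v)\in\cO$ which contains the state at $\tau_1$ with probability at least $1-\vartheta$.

We claim that, for fixed $T$ and uniformly on $\mathcal C$,
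\begin{equation}\label{Claim}
\Delta\le C-c\eta\,\E\cN_T+o(1).
\end{equation}
Here $\cN_T$ refers to the frozen layer started from $(x',z,v)$, and $c,C$ depend on neither $T$ nor $\mathcal C$.

It suffices to consider a sequence $\eps\to0$ along which the triples converge in $\mathcal C$, the constants $g_l$ converge, and $\tilde u$ converges in $C^1$ on each closed material. Construct the true process, in medium time, and the frozen layer from the same triple and the same randomness. A Poisson clock rings at rate $k_1$. At each ring, a velocity $w$ with law $\mu$ is proposed. It is accepted if a uniform variable in $[0,k_1]$ falls below the local value of $k(\cdot,w,v)$, where $v$ is the current velocity.

Almost surely there are finitely many rings before $T'$, hence finitely many patterns of acceptances. For each pattern, consider the frozen path issued from the limiting triple. Almost surely all its pairs (base point, velocity) at jumps lie in $\cO$, and its depth is nonzero at each ring and at $T'$. All its crossings are then transversal, and all its chords are regular. Consequently, for each pattern, the true path and the frozen path have the same limit. This applies to the rescaled depth, the base point, the chord durations divided by $\eps$, and, at $\Sigma$, the rescaled displacement. Since $k$ is continuous on each side, the acceptance thresholds for the two paths differ by $o(1)$. So the two processes follow the same pattern with probability tending to $1$.

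At $\Sigma$, we have $\tilde u(x'+\eps y)=\tilde u(x')+\eps U(y)+o(\eps)$, with $p_\pm=\grad\tilde u_\pm(x')$. The second stage lasts $O(\eps^2)$, so $g$ and the discount factor are negligible.

At $\d B_l$, the quantity whose expectation is $\eps\Delta$ equals
$$
e^{-\lambda\tau}(\tilde u(X_\tau)-\tilde u_l)-(\tilde u(X_0)-\tilde u_l)+\int_0^\tau e^{-\lambda t}(g-\lambda\tilde u_l)\,dt,
$$
where $\tau$ now denotes the duration of the second stage. At rescaled depth $z$ we have $\tilde u-\tilde u_l=\eps z\,\d_n\tilde u+o(\eps)$. The $i$-th chord contributes $\eps\ell_i(g_l-\lambda\tilde u_l)+o(\eps)$ to the integral, and the time spent in $A$ contributes $O(\eps^2)$.

After division by $\eps$, all these quantities are bounded by $C(1+T+\text{number of rings})$. By dominated convergence, $\Delta$ differs by $o(1)$ from the left hand side of \eqref{Lay1} or \eqref{Lay2}, averaged over $T'$. In the second case $q=\d_n\tilde u$ and $r=g_l-\lambda\tilde u_l$. Lemma \ref{L-Layer} and \eqref{Strict} now give \eqref{Claim}.

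To finish, choose $R_0$ such that $|z|\le R_0$ with probability at least $3/4$. Next choose $T$ so large that $\frac12c\eta\,\E\cN_T\ge K'+2C+2$ whenever $|z|\le R_0$. Finally choose $\vartheta\le\min(1/4,1/C_T)$. Then \eqref{TwoStage} and \eqref{Claim} give $\mathfrak d_\tau\tilde u\le-K'\eps$ for $\eps$ small.

\step{Step 3: the outer boundary.}

Let $\operatorname{dist}(x,\d\Omega)\le2\eps$, and take $\tau=C_1\eps^2$ with $C_1$ a large constant. The particle is killed before $\tau$ with probability at least $c$. Indeed, it suffices that it jumps before time $\eps^2$ to a velocity with outward component at least $v_*/2$, and then flies freely.

Within $O(\eps)$ of $\d\Omega$ we have $\phi=\eta C_0+O(\eps)$, with $\eta C_0\ge0$. Hence $\mathfrak d_\tau\phi\le C\eps$.

\step{Step 4: the maximum principle.}

Suppose that $\mathcal E^*=\sup\mathcal E$ is positive. By \eqref{Markov}, \eqref{DefBulk} and \eqref{DefLayer}, at distance more than $2\eps$ from $\d\Omega$ one has $\mathcal E\le\mathcal E^*-\eta\eps^2/4$. At the remaining points, Step 3 gives $\mathcal E\le(1-c)\mathcal E^*+C\eps$. Hence $\mathcal E^*\le C\eps$. It follows that
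$$
R^\eps_\lambda g\le u+C\eta+C\eps
$$
for $\eps$ small. The same argument applies to $(-u,-g)$, and $\eta$ is arbitrary. This proves Proposition \ref{P-Comp}.

\step{Step 5: proof of (a), (b) and (c).}

If $T_\lambda u=0$, Proposition \ref{P-Comp} with $g=0$ gives $u=0$. By Proposition \ref{P-Fred}, $T_\lambda$ is therefore an isomorphism. In particular $R_\lambda$ is bounded from $\cM^*$ to $\cX$, and Proposition \ref{P-Comp} yields (b).

By (b), $\lambda R_\lambda$ is a positive contraction on $\cM^*$. Uniqueness for \eqref{Lim} gives the resolvent identity. For $p$ large, $L^p(O)\subset C^{\beta-1}(O)$, so $R_\lambda$ is bounded from $L^p(A)\times\R^m$ to $\cX$. It is therefore the adjoint of an operator on $\cM$. That operator has dense range, because $R_\lambda$ is injective. These operators thus form the resolvent of a densely defined generator, and the Hille--Yosida theorem \cite{EN} gives the semigroup $S(t)$. This proves (a).

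For admissible $g$,
$$
\int_0^\infty e^{-\lambda t}\int_\Omega\la f_\eps g\ra\,dx\,dt=\int_\Omega\la f^{in}R_\lambda^\eps g\ra\,dx .
$$
Take the supremum over $\|g\|\le1$ and use (b). This gives (c) for $\zeta(t)=e^{-\lambda t}$. These functions span a dense subspace of $L^1(\R_+)$, and all the solutions are bounded in $L^1$. So (c) holds for every $\zeta$.

\step{Step 6: proof of (d).}

By linearity and density, assume that $f^{in}\ge0$ is bounded, uniformly continuous in $x$, and compactly supported in $A\setminus\Sigma$. Let $f_0=\la f^{in}\ra F$, extended by $0$ in the cavities, and set
$$
f^\lambda_\eps=\lambda\int_0^\infty e^{-\lambda t}S_\eps(t)f_0\,dt\ge0 .
$$
Statement (c) and the strong continuity of $S(t)$ show that $\limsup_\eps\|f_\eps^\lambda-f_0\|_{L^1(\Omega\times\cV)}\to0$ as $\lambda\to\infty$. In the cavities this uses positivity, which makes the $L^1$ norm equal to the mass.

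On the other hand, $\|S_\eps(t)f^\lambda_\eps-f_\eps^\lambda\|_{L^1}\le2\lambda t\|f_0\|_{L^1}$. Therefore
$$
\lim_{s\to0}\ \limsup_{\eps\to0}\ \sup_{|t-t'|\le s}\|S_\eps(t)f_0-S_\eps(t')f_0\|_{L^1}=0 .
$$
Apply (c) with $\zeta=s^{-1}\indc_{[t,t+s]}$ and let $s\to0$. This proves (d) for the initial datum $f_0$.

Finally, particles move by at most $\eps T$ during a time $\eps^2T$. The Duhamel series then shows that $S_\eps(\eps^2T)f^{in}\to e^{-TL_x}f^{in}$ in $L^1$. By Lemma \ref{L-Q} (a), this limit is within $Ce^{-k_0T}$ of $f_0$. Hence
$$
\limsup_{\eps\to0}\|f_\eps(t)-S_\eps(t-\eps^2T)f_0\|_{L^1}\le Ce^{-k_0T},
$$
and (d) follows on letting $T\to\infty$.\qed

\section{The exponent $1/2$: proof of Theorem \ref{T-Ctr}}

\step{Step 1: a family of kernels.}

Assume that $0\in\Omega\subset\{|x_1|\le L\}$. Choose a function $\varphi$ of $|v|$ and $|v_1|$ with $|\varphi|\le1$, $\la\varphi\ra=0$ and $\la\varphi^2\ra>0$. If $\mu$ is not carried by one sphere, take $\varphi$ radial. For functions $p,q$ of $x_1$ with $|p|,|q|\le1/2$, set
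$$
F=1+p\varphi,\qquad G=1+q\varphi,\qquad k(x,v,w)=\frac{F(x,v)}{G(x,v)\,G(x,w)\,\la F/G\ra}.
$$
Then $k(x,v,w)F(x,w)$ is symmetric in $(v,w)$, so $F$ is the equilibrium. It is even, so $k(x)\in\cK$ for suitable $k_0,k_1$. One checks that $b=Gv$.

Let $s_i=\la\varphi^iv_1^2\ra$, and
$$
d(p,q)=\la FGv_1^2\ra=s_0+s_1(p+q)+s_2pq\in[s_0/4,\,9s_0/4].
$$
For smooth $p$ and $q$, formula \eqref{DefA} reads
$$
\cA u=D:\grad^2u+d\,W'\,\d_1u,\qquad D_{11}=d,\qquad W(x_1)=\int_0^{x_1}(\d_q\log d)(p,q)\,q' .
$$
Moreover
$$
\d_p\d_q\log d=\frac{2c_*}{d^2},\qquad c_*=\tfrac12(s_0s_2-s_1^2),
$$
and $c_*>0$ by the Cauchy--Schwarz inequality.

\step{Step 2: adding one oscillation.}

Let $p,q$ be smooth with $|p|,|q|<1/2$ on $[-L,L]$, and let $\varsigma=\pm1$. Add to $p$ and $q$ the functions
$$
\hat p=d(p,q)\,n^{-1/2}\cos nx_1,\qquad\hat q=\varsigma\,d(p,q)\,n^{-1/2}\sin nx_1 .
$$
Put $\Theta=\d_q\log d$. The integrand defining $W$ changes by
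$$
\Theta\,\hat q'+(\d_p\Theta)\,\hat p\,\hat q'+(\d_q\Theta)\,\hat q\,\hat q'+O(n^{-1/2}).
$$
The primitives of the first and third terms tend uniformly to $0$ as $n\to\infty$. The second term equals $2\varsigma c_*\cos^2nx_1+O(1/n)$. So $W$ changes by $\varsigma c_*x_1+o(1)$, uniformly on $[-L,L]$.

\step{Step 3: the construction.}

Choose signs $\varsigma_j$ such that $m_j=c_*(\varsigma_1+\dots+\varsigma_j)$ vanishes infinitely often and is unbounded above. Start from $p_0=q_0=0$. Obtain $(p_j,q_j)$ from $(p_{j-1},q_{j-1})$ by Step 2, with sign $\varsigma_j$ and a large frequency $n_j\ge2n_{j-1}$. We can ensure that
$$
|p_j|,|q_j|<1/2,\qquad|W_j-m_jx_1|\le1,
$$
and that the $j$-th oscillation is bounded by $Cn_j^{-1/2}$ and its derivative by $Cn_j^{1/2}$, with $C$ independent of $j$.

Let $k^j$ be the corresponding smooth kernel, and let $u^j$ solve $u^j-\cA^ju^j=1$ with $u^j=0$ on $\d\Omega$. Once $k^j$ is fixed, Theorem \ref{T-Main} (b) provides $\bar\eps_j\le1/j$ such that
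$$
\|R_1^{\bar\eps_j}[k^j]1-u^j\|\le1/j .
$$
We require the later frequencies to satisfy $\sum_{i>j}n_i^{-1/2}\le\bar\eps_j^{\,2}/j$.

The limits $p,q$ are of class $C^{1/2}$, because $\sum_j\min(n_j^{-1/2},n_j^{1/2}r)\le Cr^{1/2}$. So is the limiting kernel $k$. The resolvent identity gives
$$
\|R_1^\eps[k]1-R^\eps_1[k^j]1\|\le2\eps^{-2}\|k-k^j\| .
$$
Therefore $\|R_1^{\bar\eps_j}[k]1-u^j\|\le C/j$.

\step{Step 4: two subsequences.}

If $m_j>0$, the nonnegative function
$$
y(x_1)=\int_{x_1}^Le^{-W_j(s)}\int_{-L}^se^{W_j(r)}\,dr\,ds
$$
satisfies $\cA^jy=-d\le-s_0/4$ and $y\le2Le^2/m_j$. By the maximum principle, $0\le u^j\le C/m_j$. So $\|R_1^{\bar\eps_j}1\|\to0$ along a subsequence on which $m_j\to\infty$. The probability of surviving until time $t$ is at most $(1-e^{-t})^{-1}R_1^\eps1$, and (a) follows.

If $m_j=0$, then $|W_j|\le1$. The function
$$
y(x)=\int_0^{x_1}e^{-W_j(s)}\int_0^se^{W_j(r)}\,dr\,ds+x_2^2+\dots+x_N^2
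$$
satisfies $c|x|^2\le y\le C|x|^2$ and $\cA^jy\le C$. For small constants $c',c''>0$ independent of $j$, the function $c'(c''-y)$ is thus a subsolution which is negative on $\d\Omega$. Hence $u^j\ge c'c''/2$ on a fixed ball around $0$. Taking $f^{in}\ge0$ nonzero and supported in that ball gives (b), along the subsequence where $m_j=0$.\qed

\section{Conclusions}

Theorems \ref{T-Main} and \ref{T-Ctr} show what semi-detailed balance contributes to the diffusion approximation. With it, measurable kernels are allowed and the density is continuous \cite{BBGS}. Without it, the sharp H\"older condition is $\alpha>1/2$. Jumps and cavities are still allowed, but the interface and wall conditions are those in \eqref{Fwd}. They are computed from the stationary laws of the crossing chains.

Several questions are not addressed here. We have not treated points where three materials meet, or inclusions with a small but nonzero scattering rate. Inside a cavity we have identified the total mass, but not its distribution. We have given no rate of convergence. Finally, the mechanism of Section 7 suggests that below the exponent $1/2$ a limit could be recovered after subtracting a divergent drift, as in rough path theory.

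\begin{thebibliography}{99}\small
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bal} G. Bal, Transport through diffusive and nondiffusive regions, embedded objects, and clear layers, SIAM J. Appl. Math. 62 (2002), 1677--1697.
\bibitem{BBP} G. Bal, N. Ben Abdallah, M. Puel, A corrector theory for diffusion-homogenization limits of linear transport equations, arXiv:1201.4424.
\bibitem{BR} G. Bal, L. Ryzhik, Diffusion approximation of radiative transfer problems with interfaces, SIAM J. Appl. Math. 60 (2000), 1887--1912.
\bibitem{BBGS} C. Bardos, E. Bernard, F. Golse, R. Sentis, The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient, Commun. Math. Sci. 13 (2015), 641--671; arXiv:1309.1774.
\bibitem{BSS} C. Bardos, R. Santos, R. Sentis, Diffusion approximation and computation of the critical size, Trans. Amer. Math. Soc. 284 (1984), 617--649.
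\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, Boundary layers and homogenization of transport processes, Publ. RIMS Kyoto Univ. 15 (1979), 53--157.
\bibitem{CPSV} F. Comets, S. Popov, G. Sch\"utz, M. Vachkovskaia, Billiards in a general domain with random reflections, Arch. Ration. Mech. Anal. 191 (2009), 497--537.
\bibitem{CET} P. Constantin, W. E, E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.
\bibitem{Cos} C. Costantini, Diffusion approximation for a class of transport processes with physical reflection boundary conditions, Ann. Probab. 19 (1991), 1071--1101.
\bibitem{Davis} M. H. A. Davis, \emph{Markov Models and Optimization}, Chapman and Hall, 1993.
\bibitem{DGP} P. Degond, T. Goudon, F. Poupaud, Diffusion limit for nonhomogeneous and non-micro-reversible processes, Indiana Univ. Math. J. 49 (2000), 1175--1198.
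\bibitem{Dong} H. Dong, A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems, arXiv:2004.09365.
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{Evans} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh A 111 (1989), 359--375.
\bibitem{FIR} F. Flandoli, E. Issoglio, F. Russo, Multidimensional stochastic differential equations with distributional drift, Trans. Amer. Math. Soc. 369 (2017), 1665--1688.
\bibitem{GM} T. Goudon, A. Mellet, Homogenization and diffusion asymptotics of the linear Boltzmann equation, ESAIM Control Optim. Calc. Var. 9 (2003), 371--398.
\bibitem{HM} M. Hairer, C. Manson, Periodic homogenization with an interface: the multi-dimensional case, Ann. Probab. 39 (2011), 648--682.
\bibitem{LK} E. Larsen, J. Keller, Asymptotic solution of neutron transport problems for small mean free paths, J. Math. Phys. 15 (1974), 75--81.
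\bibitem{Lyons} T. Lyons, Differential equations driven by rough signals, Rev. Mat. Iberoamericana 14 (1998), 215--310.
\bibitem{Pap} G. Papanicolaou, Asymptotic analysis of transport processes, Bull. Amer. Math. Soc. 81 (1975), 330--392.
\bibitem{Smith} K. S. Smith, Assembly homogenization techniques for light water reactor analysis, Prog. Nucl. Energy 17 (1986), 303--335.
\bibitem{Stone} C. Stone, On absolutely continuous components and renewal theory, Ann. Math. Statist. 37 (1966), 271--275.
\end{thebibliography}

\end{document}
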